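\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{RUELLE'S INEQUALITY AND SMOOTH REALIZATION ON NONCOMPACT MANIFOLDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

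\begin{abstract}
We prove that Ruelle's inequality fails on every noncompact Riemannian manifold of dimension at least two. In dimension at least three, and on surfaces of revolution, every aperiodic system is isomorphic to a smooth diffeomorphism with zero Lyapunov exponents that preserves a prescribed smooth measure (rotation invariant in the case of surfaces). The derivative lies in $L^p$ for all $p<1$, and this range is optimal. On the other hand, the inequality holds on any manifold for diffeomorphisms with bounded derivative.
\end{abstract}

\maketitle

\section{Introduction}

Consider a $C^1$-diffeomorphism $f$ of a Riemannian manifold $M$ and an invariant probability measure $\mu$. Write $h_\mu(f)$ for the entropy and $\chi^+(x)$ for the sum of the positive Lyapunov exponents at $x$. Ruelle \cite{Ru} proved that, for compact $M$,
\begin{equation}\label{ruelle}
h_\mu(f)\leq\int\chi^+\,d\mu .
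\end{equation}

Riquelme \cite{Ri1} showed that compactness cannot be dropped. For each $h\in(0,\infty]$ he built a noncompact surface and a diffeomorphism with entropy $h$ and zero exponents. The surface is assembled from a countable interval exchange, so its topology and its metric are dictated by the example. The metric is incomplete, and the complete case is left open there. Later work gives sufficient conditions for \eqref{ruelle}, in the tradition of \cite{KS}. Liao and Qiu \cite{LQ} and Lian and Zhang \cite{LZ} assume control of the variation of $df$ and integrability of the geometry of $M$. Geodesic flows are treated under curvature assumptions in \cite{Ri2,CR}.

We show that the manifold, the metric, the measure and the isomorphism class of a counterexample can all be prescribed. Manifolds are connected and without boundary, $d$ is the dimension, and metrics may be complete or not. A \emph{smooth probability} is one with a smooth positive density. An \emph{aperiodic system} is an automorphism of a standard probability space whose periodic points form a null set. For an invertible linear map $L$ we put $|L|=\max(\|L\|,\|L^{-1}\|)$.

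\begin{theorem}\label{T1}
Let $M$ be a noncompact Riemannian manifold and $\mu$ a smooth probability on $M$. Assume that $d\geq3$, or that $d=2$ and the circle acts nontrivially on $M$ by isometries preserving $\mu$. For every aperiodic system $(X,\nu,T)$ there is a $C^\infty$-diffeomorphism $f$ of $M$ preserving $\mu$ such that
\begin{enumerate}
\item[(i)] $(M,\mu,f)$ is isomorphic to $(X,\nu,T)$;
\item[(ii)] all Lyapunov exponents of $f$ vanish $\mu$-almost everywhere;
\item[(iii)] $\int|df|^p\,d\mu<\infty$ for every $0<p<1$.
\end{enumerate}
\end{theorem}

For instance, the Euclidean plane with its Gaussian measure carries Bernoulli diffeomorphisms of every entropy $h\in(0,\infty]$ with zero exponents. Part (i) is also a smooth realization theorem. Arnoux, Ornstein and Weiss \cite{AOW} realized ergodic flows on open surfaces built from the flow, whereas here the manifold is given. On compact manifolds the statement is false, and a recent preprint \cite{OAI} shows that it fails there even for some systems of zero entropy.

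If the measure is not prescribed, all surfaces are covered and the derivative can be controlled uniformly.

\begin{theorem}\label{T2}
Let $M$ be a noncompact Riemannian manifold with $d\geq2$ and let $(X,\nu,T)$ be aperiodic. There are a $C^\infty$-diffeomorphism $f$ of $M$ and an invariant probability $\mu$ such that $(M,\mu,f)$ is isomorphic to $(X,\nu,T)$ and
$$|d_xf^n|\leq2\qquad\text{for all }x\in\supp\mu\text{ and }n\in\Z .$$
\end{theorem}

The next result shows that these examples are sharp. It makes no assumption on the geometry of $M$.

\begin{theorem}\label{T3}
Let $f$ be a $C^1$-diffeomorphism of a Riemannian manifold and $\mu$ an invariant probability with $\log^+\|df\|\in L^1(\mu)$. Suppose there is a nonnegative $G\in L^1(\mu)$ such that, for all $x,y$ in a set of full measure,
\begin{equation}\label{lip}
\dist(x,y)\leq e^{-G(x)-G(y)}\ \Longrightarrow\ \dist(fx,fy)\leq e^{G(x)+G(y)}\dist(x,y).
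\end{equation}
Then \eqref{ruelle} holds. In particular it holds in each of the following cases:
\begin{enumerate}
\item[(a)] $x\mapsto\log^+\sup_{B(x,1)}\|df\|$ is integrable, for example if $\|df\|$ is bounded;
\item[(b)] $M=\R^d$, $\mu$ is the standard Gaussian measure and $\|df\|\in L^1(\mu)$.
\end{enumerate}
\end{theorem}

By (b), Theorem \ref{T1}(iii) cannot include $p=1$. By (a), the bound in Theorem \ref{T2} cannot hold on all of $M$ when $T$ has positive entropy. For deterministic diffeomorphisms, (a) removes the hypotheses of \cite{LZ} on the second derivative and on the exponential map. By the Jacobi equation, it also gives \eqref{ruelle} for the geodesic flow of every complete manifold with bounded sectional curvature. Condition \eqref{lip} is a local form of the one used by Bru\'e, Colombo and Johansson \cite{BCJ} to prove \eqref{ruelle} for nonsmooth maps with an absolutely continuous invariant measure.

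The idea behind Theorem \ref{T1} is to use tall Rokhlin towers whose base and top lie near infinity. Conjugating a map by the same diffeomorphism on each level of such a tower changes the map only near infinity. The conjugacy can therefore be as complicated as the entropy of $T$ requires. The scheme is a variant of the method of Anosov and Katok \cite{AK}. Slowing a flow down to pass to a general manifold goes back to Anosov \cite{An} and Katok \cite{Ka}. Copying names along towers is standard in ergodic theory; see \cite{LT} for a realization theorem by homeomorphisms.

\begin{remark}
We do not prove Theorem \ref{T1} for surfaces without the circle symmetry. For them we only obtain Theorem \ref{T2}, whose measure may be singular. The hypothesis $d\geq3$ is used in section 3.1 and in Lemma \ref{balance}.
\end{remark}

Section 2 collects the tools. The towers are constructed in section 3, and Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in sections 4, 5 and 6.

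\section{Preliminaries}

\subsection{Lyapunov exponents}
Let $s_i(L)$ be the singular values of $L$ and put $J(L)=\prod_i\max(1,s_i(L))$. Both $J$ and $|\cdot|$ are submultiplicative and at least $1$. If $\log^+\|df\|$ is integrable, the Lyapunov exponents are the almost sure limits of $\frac1n\log s_i(d_xf^n)$, and Kingman's theorem gives
\begin{equation}\label{kingman}
\int\chi^+d\mu=\lim_{n\to\infty}\frac1n\int\log J(df^n)\,d\mu .
\end{equation}
Likewise, all exponents vanish almost everywhere if $\frac1n\int\log|df^n|\,d\mu\to0$.

\subsection{Aperiodic systems}
We write $\xi(x)$ for the atom of a partition $\xi$ containing $x$, and $\mu_D$ for the normalized restriction of $\mu$ to $D$. Automorphisms $f_i$ converge \emph{weakly} to $f$ if $\mu(f_i^{-1}A\triangle f^{-1}A)\to0$ for all measurable $A$. This follows from pointwise convergence.

We shall use the following fact without comment. Given finite partitions of two nonatomic standard probability spaces, every coupling of their distributions is realized by an isomorphism between the spaces.

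\begin{lemma}\label{rokhlin}
Let $(X,\nu,T)$ be aperiodic and $\xi$ a finite partition of $X$.
\begin{enumerate}
\item[(a)] For every $N$ there is a set visited by almost every orbit, with gaps between consecutive visits in $[N,2N)$.
\item[(b)] If $0<\beta<1/Q$, there is a set $B$ of measure $\beta$, independent of $\xi$, such that $B,\dots,T^{Q-1}B$ are disjoint.
\item[(c)] Let $\pi:(Z,S)\to(X,T)$ be a factor map and $\delta>0$. There is an isomorphism of measure spaces $\Theta:Z\to X$ such that $\xi\circ\Theta=\xi\circ\pi$, and $\Theta S=T\Theta$ outside a set of measure $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the usual marker form of Rokhlin's lemma. For the other parts take a tower of large height $L$ with base $B_0$ that nearly fills $X$. Partition $B_0$ according to the $\xi$-names of length $L$.

For (b), cut each class into $Q$ equal parts. Over the $i$-th part keep the levels $j\leq L-Q$ with $j\equiv i\pmod Q$. The resulting set has $Q$ disjoint iterates and contains nearly a fraction $1/Q$ of each atom of $\xi$. It remains to trim it.

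For (c), choose an isomorphism $\pi^{-1}B_0\to B_0$ respecting the names and propagate it along the tower. On the complement of the tower choose any isomorphism respecting $\xi$.
\end{proof}

\subsection{Measure-preserving diffeomorphisms}
We use two classical results on a connected manifold. The \emph{disc theorem} \cite{Pa} says that, in dimension at least two, any finite family of disjoint embedded closed balls can be carried to any other of the same cardinality by a compactly supported isotopy. Parametrizations can be matched if they have the same orientation. \emph{Moser's theorem} \cite{Mo} says that two smooth positive densities whose difference has compact support and zero integral are related by a compactly supported isotopy.

\begin{lemma}\label{balls}
Let $m$ be a smooth positive density on a connected manifold of dimension at least two. Let $(K_i)$ and $(O_i)$ be two finite families of disjoint closed balls with $m(K_i)<m(O_i)$. Then some compactly supported isotopy from the identity ends at an $m$-preserving diffeomorphism that sends each $K_i$ into $O_i$.
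\end{lemma}

\begin{proof}
Enlarge the $K_i$ to disjoint balls $K_i^+$ and take $g$ with $gK_i^+=O_i$. There is a positive density on $K_i^+$, of mass $m(O_i)$, equal to $m$ near $K_i$ and to $g^*m$ near $\partial K_i^+$. By Moser's theorem in $\Int K_i^+$ we may thus assume that $g^*m=m$ near $K_i$. Now apply Moser's theorem in the connected complement of $\bigcup K_i$.
\end{proof}

\begin{lemma}\label{tame}
Let $U\subset\R^d$ be bounded, open and connected, with $d\geq2$, and let $0<p<1$. Every Lebesgue-preserving automorphism $\gamma$ of $U$ is a weak limit of Lebesgue-preserving diffeomorphisms $h$, compactly supported in $U$, with $\int_U|dh|^p\leq2\operatorname{Leb}(U)$.
\end{lemma}

\begin{proof}
Fix a finite partition of $U$. Take a family of small equal dyadic cubes in $U$ that nearly fills $U$ and is connected through faces. Approximate each atom $A$ and its preimage $\gamma^{-1}A$ by unions of equally many cubes. We see that it suffices to realize a given permutation of the cubes up to a set of small measure. This permutation is a product of transpositions of adjacent cubes.

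Write the union of two adjacent cubes as $R\times I$, where $R\subset\R^2$ is a rectangle centred at $0$ and $I\subset\R^{d-2}$ is a cube. Let $N$ be a norm on $\R^2$, smooth away from $0$, whose unit ball lies in $R$ and nearly fills it. The Hamiltonian flow $\phi^t$ of $N^2$ preserves $N$ and commutes with all scalar multiplications. Hence $\phi^{t_0}=-\id$ for some $t_0>0$, and $|d\phi^t|$ is bounded for $0\leq t\leq t_0$. Put
$$k(u,z)=\big(\phi^{\tau(N(u),z)}(u),\,z\big).$$
Here $0\leq\tau\leq t_0$ is smooth and compactly supported in $(0,1)\times\Int I$, equals $t_0$ at distance more than $s$ from the boundary, and has gradient $O(1/s)$. The diffeomorphism $k$ preserves volume and exchanges the two cubes up to a set of small measure. Its derivative is orthogonal outside a set $E_k$ of measure $O(s)$, and $|dk|=O(1/s)$. So $\int_{E_k}|dk|^p=O(s^{1-p})$.

Suppose $h$ preserves volume and $dh$ is orthogonal outside $E_h$. Then $d(kh)$ is orthogonal outside $E=E_h\cup h^{-1}E_k$, and
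$$\int_E|d(kh)|^p\leq\int_{E_h}|dh|^p+\sup|dh|^p\int_{E_k}|dk|^p .$$
Compose the transpositions one at a time, choosing each $s$ after the preceding maps. The integral over the exceptional set stays as small as we wish.
\end{proof}

\section{Periodic flows as smooth models}

In sections 3 and 4, $M$ and $\mu$ are as in Theorem \ref{T1}. For an open set $U$, let $\Diff(U)$ be the group of $\mu$-preserving diffeomorphisms with compact support in $U$. We put $\T=\R/\Z$.

\subsection{Construction of the vector fields}
Suppose first that $d\geq3$. The complement of the cut locus of a point, for any complete metric, is an open set of full measure diffeomorphic to $\R^d$. Using polar coordinates twice, we get an open set $\Omega$ of full measure with coordinates $(\theta,\psi,y)\in\T^2\times\R^{d-2}$.

Choose a finite positive density $\lambda_0=a(y)\,d\theta\,d\psi\,dy$ such that $(\lambda_0/\mu)\partial_\theta$ and $(\lambda_0/\mu)\partial_\psi$, extended by zero, are smooth on $M$ with bounded covariant derivative. For this take $a=\sum c_ja_j$, where $(a_j)$ is a compactly supported partition of unity and the $c_j>0$ decrease fast enough.

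Let $\cV$ be the set of vector fields that vanish outside $\Omega$ and have the form
$$V=(\lambda/\mu)\,\partial_\theta$$
in some coordinates $(\theta,\psi,y):\Omega\to\T^2\times\R^{d-2}$, subject to two conditions.
\begin{itemize}
\item The smooth positive density $\lambda$ is invariant under translation of $\theta$.
\item Outside a compact subset of $\Omega$, the density $\lambda$ is a constant multiple of $\lambda_0$, and the coordinates differ from the original ones by an automorphism of $\T^2$.
\end{itemize}
Both $V$ and $(\lambda/\mu)\partial_\psi$ are then smooth on $M$ with bounded covariant derivative. All orbits of $V$ are closed.

If $d=2$, we may assume that the circle action is effective. By the principal orbit theorem, its free part $\Omega$ is open, has full measure, and is a circle bundle over a connected $1$-manifold. Since $M$ is noncompact, $\Omega$ is equivariantly diffeomorphic to $\T\times\R$. In this case $\cV$ consists of the positive multiples of the generator of the action and their images under $\Diff(\Omega)$.

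In both cases $\cV$ is invariant under positive scaling and under $\Diff(\Omega)$. Each $V\in\cV$ has a complete flow $\phi^t$ that preserves $\mu$ and $\Omega$, and $|d\phi^t|$ is bounded on $M$, uniformly for bounded $t$.

Let $\cF$ be the set of time-one maps of the fields in $\cV$. We say that $f_i\to f$ in $\cF$ if $f_i^{\pm1}\to f^{\pm1}$ in $C^\infty$ on compact sets and $|df_i|\to|df|$ in $L^1(\mu)$. By dominated convergence, $\phi^t\to\phi^1$ in $\cF$ as $t\to1$.

\subsection{Periodic domains}
A \emph{periodic domain} for $V\in\cV$ is an open set $W\subset\Omega$ with coordinates $W\cong\T\times Y$, where $Y$ is connected, in which $V$ is a constant positive multiple of $\partial_\theta$. To produce large periodic domains we first equalize the mean period.

\begin{lemma}\label{balance}
Let $d\geq3$. Let $\varphi$ be a finite smooth positive density on $\T\times\R^{d-2}$, invariant under translation of $\psi\in\T$ outside a compact set. Let $r>0$ be smooth with $\int r\varphi=1$, and let $\delta>0$. There are a compactly supported diffeomorphism $w$, a closed ball $Y_0\subset\R^{d-2}$ and $c>0$ such that $w^*\varphi$ is $\psi$-invariant,
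$$\int_\T r\circ w(\psi,y)\,d\psi=c\quad(y\in Y_0),\qquad\text{and}\qquad\int_{\T\times Y_0}w^*(r\varphi)>1-\delta .$$
\end{lemma}

\begin{proof}
Reparametrizing each circle $\T\times\{y\}$ by its conditional measure makes such a density $\psi$-invariant. This change has compact support and preserves $y$. We may therefore assume $\varphi=d\psi\times\varphi'$. Since the same change can be made at the end, it suffices to obtain the mass bound and to make the projection of $w^*((r-c)\varphi)$ to $\R^{d-2}$ vanish on $Y_0$.

Take concentric closed balls $Y_0\subset Y_1\subset Y_2$ with distinct radii. Put $A=\T\times\Int Y_2$ and let $c$ be the $\varphi$-mean of $r$ on $A$. For large balls, $c\varphi'(Y_0)>1-\delta/3$. If $r\equiv c$ on $A$ we are done. Otherwise $r-c=2\kappa>0$ at some point of $A$.

There is $C\geq1$ such that every smooth function $e$ on $Y_1$ agrees on $Y_0$ with some $e'\in C_c^\infty(\Int Y_1)$ satisfying $\int e'\varphi'=0$ and $\sup|e'|\leq C\sup|e|$. Choose a small closed ball $O_0\subset A$ on which $r-c>\kappa$ and $r$ oscillates by less than $\kappa/4C$, and such that $\int_{O_0}r\varphi<\delta/3$. Given $s>0$, complete it to a finite family of disjoint closed balls $O_i\subset A$ such that $r$ oscillates by less than $s$ on $O_i$ for $i\geq1$, and the numbers $\ell_i=\varphi(O_i)/\varphi(A)$ have sum greater than $1-s$.

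Take disjoint closed arcs $J_i\subset\T$ of lengths $\ell_i$. Then $\varphi(J_i\times Y_1)<\varphi(O_i)$. Apply Lemma \ref{balls} in $A$ to balls slightly larger than these boxes. We get a $\varphi$-preserving $w_1$, supported in $A$, with $w_1(J_i\times Y_1)\subset O_i$. For $y\in Y_1$ put $e(y)=\int r\circ w_1\,d\psi-c$. If $s$ is small,
$$\sup|e|\leq\frac{\kappa\ell_0}{4C}+s+s\sup_Ar<\frac{\kappa\ell_0}{2C}.$$

Choose $\zeta\in C_c^\infty(\Int J_0)$ with $\int\zeta=1$ and $0\leq\zeta\leq2/\ell_0$. Put $\omega=w_1^*((r-c)\varphi)$. On $J_0\times Y_1$, the densities $\omega$ and $\omega-\zeta(\psi)e'(y)\varphi$ are positive and have the same mass. Moser's theorem gives $w_2$, supported inside this box, with $w_2^*\omega=\omega-\zeta e'\varphi$. For $w=w_1w_2$, the projection of $w^*((r-c)\varphi)$ over $Y_0$ is $(e-e')\varphi'=0$.

Finally, $w(\T\times Y_0)$ contains $w_1(\T\times Y_0)\setminus O_0$, and $\sup|e|\,\varphi'(Y_0)\leq\kappa\varphi(O_0)<\delta/3$. So its $r\varphi$-mass exceeds $1-\delta$.
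\end{proof}

\begin{prop}\label{absorb}
Let $\delta>0$. Every $f\in\cF$ is a limit of time-one maps of fields in $\cV$ that have a periodic domain of measure greater than $1-\delta$.
\end{prop}

\begin{proof}
For $d=2$, the set $\Omega$ is a periodic domain. Let $d\geq3$, and let $f$ be the time-one map of $(\lambda/\mu)\partial_\theta$. Write $\lambda=d\theta\times\varphi$ and $\rho=\mu/\lambda$. Apply Lemma \ref{balance} to $r=\int\rho\,d\theta$, and change the coordinates $(\psi,y)$ by $w$. Now $\lambda$ is $\T^2$-invariant, the $\T^2$-average of $\rho$ equals $c$ over $Y_0$, and $\mu(\T^2\times Y_0)>1-\delta$.

Take a cut-off function $0\leq b\leq1$ in $C_c^\infty(\Int Y_0)$, equal to $1$ on an open ball $Y'$ with $\mu(\T^2\times Y')>1-\delta$. For integers $N\geq1$ define
$$\rho_N=\frac1N\int_0^N\rho\Big(\theta+t,\psi+\frac tN,y\Big)dt,\qquad u_N=1+b(y)\Big(\frac{\rho_N}{c}-1\Big),$$
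$$V_N=\frac{u_N}{\rho}\Big(\partial_\theta+\frac1N\partial_\psi\Big).$$
The density $u_N\lambda/N$ is invariant under $N\partial_\theta+\partial_\psi$. A change of basis of $\T^2$ therefore shows that $V_N\in\cV$. Over $Y'$ every orbit of $V_N$ has period $N\rho_N/u_N=Nc$. Flowing a cross-section shows that $\T^2\times Y'$ is a periodic domain.

The circles $\{(t,t/N)\}$ equidistribute in $\T^2$, so $u_N\to1$ in $C^\infty$. Also $u_N=1$ outside a fixed compact subset of $\Omega$. Hence $V_N\to(\lambda/\mu)\partial_\theta$ in $C^\infty$ on compact subsets of $M$, with uniformly bounded covariant derivatives. The time-one maps then converge in $\cF$.
\end{proof}

\subsection{Towers based near infinity}

\begin{definition}
Let $f\in\cF$ and let $K\subset M$ be compact. Let $D\subset\Omega$ be compact, with connected interior and null boundary, and let $q\geq3$. We call $(D,q)$ a \emph{$(K,\delta,\Lambda)$-tower} for $f$ if
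\begin{enumerate}
\item[(a)] $D,\dots,f^{q-1}D$ are disjoint, $q\mu(D)>1-\delta$, and $f^q=\id$ near $D$;
\item[(b)] $D$, $f^{-1}D$ and $f^{-2}D$ do not meet $K$;
\item[(c)] $|df^{-1}|$, $|df^{-2}|$ and $|d\kappa|$ are less than $\Lambda$ on $D$, for some chart $\kappa$ around $D$ that sends $\mu$ to Lebesgue measure.
\end{enumerate}
\end{definition}

Note that $q\mu(D)<1$, because $M$ is noncompact. The next proposition gives towers whose orbits visit a given set with almost the stationary statistics.

\begin{prop}\label{towers}
Let $\cU\subset\cF$ be open and nonempty, $K$ compact, $\delta>0$, and let $D\subset M$ have null boundary. There is $\Lambda\geq1$ with the following property. For arbitrarily large $Q$ there are $g\in\cU$, a $(K,\delta,\Lambda)$-tower $(D',Q)$ for $g$, and a coupling $(x,x')$ of $\mu_{D'}$ and $\mu$ such that
\begin{equation}\label{visits}
\frac1Q\sum_{j<Q}\PP\big[\one_D(g^jx)\neq\one_D(g^jx')\big]<\delta .
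\end{equation}
\end{prop}

\begin{proof}
Fix $f\in\cU$. Since $M$ is noncompact, there is a closed ball $P_0$ with $f^{-j}P_0\cap K=\emptyset$ for $j=0,1,2$. Let $0<\eta<\min(\delta/6,1/4,\mu(P_0))$. By Proposition \ref{absorb} and a small rescaling, we may assume that $f$ is the time-one map of a field $V$ with a periodic domain $W\cong\T\times Y$, where $\mu(W)>1-\eta$ and $V=\alpha\partial_\theta$ with $\alpha$ rational. Let $q_0$ be the denominator of $\alpha$ and $\sigma_t$ the rotation of $W$ by $t$. On $W$ we have $\mu=d\theta\times m$ for a smooth density $m$.

Choose a closed ball $P\subset P_0\cap W$ that injects into $W/\sigma_{1/q_0}$ and lies in a chart $\kappa$ sending $\mu$ to Lebesgue measure. Let $\Lambda$ be a strict bound for $|df^{-1}|$, $|df^{-2}|$ and $|d\kappa|$ on $P$.

\emph{An equidistributed cross-section.} Choose a closed ball $Y_0\subset Y$ with $m(Y_0)>1-\eta$ and identify it with the unit ball of $\R^{d-1}$. Give $W_0=\T\times Y_0$ the flat metric. Let $\Delta$ be the set of points of $W_0$ within distance $2r$ of both $W_0\cap D$ and $W_0\setminus D$. Fix $r>0$ so small that $\mu(\Delta)<\eta$.

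Consider the graph $\Gamma=\{(Ly_1,y):y\in Y_0\}$, with the probability induced by $m$. As $L\to\infty$, this probability converges weakly to $\mu_{W_0}$. For large $L$ it therefore has a coupling $(u,u')$ with $\mu$ such that
\begin{equation}\label{close}
\PP\big[u'\in W_0\text{ and }u,u'\text{ are at distance less than }r\big]>1-2\eta .
\end{equation}
Every rotate of $\Gamma$ has the same property.

\emph{Moving the cross-section away.} In the connected manifold $W/\sigma_{1/q_0}$, the image of $\Gamma$ is an embedded disc of codimension one. It is contained in balls of arbitrarily small measure. Take a connected open set, with preimage of measure less than $\eta$, that contains this disc and meets the image of $\Int P$. Apply Lemma \ref{balls} in this set and lift the isotopy. We obtain $k\in\Diff(W)$ that commutes with $\sigma_{1/q_0}$, hence with $f$, and has $\mu(\supp k)<\eta$. After rotating $\Gamma$ by a multiple of $1/q_0$, we have $k\Gamma\subset\Int P$.

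\emph{The tower.} Let $Q$ be a large prime. Choose fractions $\alpha'$ with exact denominator $Q$ that tend to $\alpha$ as $Q\to\infty$. Let $g$ be the time-one map of $(\alpha'/\alpha)k_*V$. Then $g\to kfk^{-1}=f$ in $\cF$, and $g=k\sigma_{\alpha'}k^{-1}$ on $W$. Put
$$D'=k\Big(\bigcup_{0\leq t\leq(1-\eta)/Q}\sigma_t\Gamma\Big).$$
We have $Q\mu(D')>1-2\eta$, and $D'\subset P$ for large $Q$. So, for large $Q$, we have $g\in\cU$ and $(D',Q)$ is a $(K,\delta,\Lambda)$-tower for $g$.

Let $t$ be uniform in $[0,(1-\eta)/Q]$ and independent of $(u,u')$. Put $x=k\sigma_tu$ and $x'=ku'$. These have laws $\mu_{D'}$ and $\mu$. Suppose that $1/Q<r$ and that the event in \eqref{close} occurs. Then $\one_D(g^jx)=\one_D(g^jx')$ unless
$$\sigma_{j\alpha'}u'\in\Delta\cup\supp k\qquad\text{or}\qquad\sigma_{j\alpha'+t}u\in\supp k .$$
The first event has probability less than $2\eta$. Averaged over $j<Q$, the second has probability at most $\eta/(Q\mu(D'))<2\eta$. So the left side of \eqref{visits} is less than $6\eta$.
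\end{proof}

\section{Proof of Theorem \ref{T1}}

Fix increasing sequences of finite partitions $\mathcal P_n$ of $M$ and $\mathcal Q_n$ of $X$ that generate the $\sigma$-algebras. Put $\eps_n=2^{-n}$.

\subsection{The inductive step}
Stage $n$ of the construction consists of a map $f_n\in\cF$, a compact set $K_n$, a $(K_n,\eps_n,\Lambda_n)$-tower $(D_n,q_n)$ for $f_n$, an isomorphism of measure spaces $\Phi_n:M\to X$, and a finite partition $\xi_n$ of $X$. We require the following.
\begin{enumerate}
\item[(I1)] $\Lambda_n^4/q_n<\eps_n$. In particular $1/q_n<\eps_n$.
\item[(I2)] $\xi_n$ refines $\mathcal Q_n$, $\Phi_n\mathcal P_n$, $\xi_{n-1}$ and $T^{-1}\xi_{n-1}$, where $\xi_0$ is trivial.
\item[(I3)] There is a coupling $(x,z)$ of $\mu_{D_n}$ and $\nu$ such that
$$\frac1{q_n}\sum_{j<q_n}\PP\big[\xi_n(\Phi_nf_n^jx)\neq\xi_n(T^jz)\big]<8\eps_n .$$
\end{enumerate}
Stage $1$ exists by Proposition \ref{towers}, because (I3) is vacuous for $n=1$.

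\begin{prop}\label{step}
Suppose stage $n$ is given. Let $\cU$ be a neighbourhood of $f_n$ in $\cF$ and let $K$ be compact. There are $g\in\cU$ and a stage $n+1$ with the following properties, where $E=g^{-1}D_n\cup g^{q_n-2}D_n$.
\begin{enumerate}
\item The interior of $K_{n+1}$ contains $K$ and the sets $g^jD_n$, $0\leq j<q_n$. These $q_n$ sets are disjoint, and $|dg^{q_n-2}|<\Lambda_n$ on $D_n$.
\item $f_{n+1}=g$ outside $E$, and $E\cup gE$ does not meet $K_n$.
\item $\int_E|df_{n+1}|^{1-\eps_n}d\mu\leq4\eps_n$.
\item $\xi_n\circ\Phi_{n+1}=\xi_n\circ\Phi_n$ outside a set of measure $9\eps_n$.
\end{enumerate}
\end{prop}

\begin{proof}
We drop the index $n$, except in $K_n$. Near $D$ we have $f^{q-1}=f^{-1}$ and $f^{q-2}=f^{-2}$. Shrink $\cU$ and choose $K_{n+1}$ so that, for every $g\in\cU$:
\begin{itemize}
\item property (1) holds, and (I3) holds with $g$ in place of $f$;
\item $g^{-1}D$, $g^{q-2}D$ and $g^{q-1}D$ do not meet $K_n$;
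\item $|dg^{-1}|$ and $|dg^{q-1}|$ are less than $\Lambda$ on $D$.
\end{itemize}
Apply Proposition \ref{towers} to $\cU$, $K_{n+1}$, $D$ and $\delta=\eps/(20q)$. We get $\Lambda_{n+1}$, a map $g$ and a tower $(D',Q)$. We take $Q\geq q/\delta$ so large that (I1) holds for $q_{n+1}=Q$, and we put $D_{n+1}=D'$.

\emph{Step 1: the new isomorphism.} Let $Z=X\times M$ with the product measure, let $S=T\times g$, and let $\pi:Z\to X$ be the projection. By Lemma \ref{rokhlin}(c) there is $\Theta:Z\to X$ with $\xi\circ\Theta=\xi\circ\pi$, and with $\Theta S=T\Theta$ outside a set of measure $\delta/Q$.

The set $B=X\times D$ has $q$ disjoint $S$-iterates, and its normalized measure projects to $\nu$. By (I3) for $g$, there is a measure-preserving bijection $b:D\to B$ such that
$$\frac1q\sum_{j<q}\mu_D\big\{x:\xi(\Phi g^jx)\neq\xi(T^j\pi bx)\big\}<8\eps .$$
Put $\Psi(g^jx)=S^jbx$ for $x\in D$ and $0\leq j<q$. Extend $\Psi$ to an isomorphism of measure spaces $M\to Z$, and set $\Phi_{n+1}=\Theta\Psi$. For such $x$ and $j$,
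$$\xi(\Phi_{n+1}g^jx)=\xi(\pi S^jbx)=\xi(T^j\pi bx).$$
The tower over $D$ misses a set of measure less than $\eps$, so (4) holds. Now choose $\xi_{n+1}$ satisfying (I2), and let $\zeta=\xi_{n+1}\circ\Theta$ be its pull-back to $Z$.

\emph{Step 2: a measurable rearrangement of $D$.} The map $S$ is aperiodic. By Lemma \ref{rokhlin}(b) there is a set $B'\subset Z$ of measure $\mu(D')$, with $Q$ disjoint iterates, that is independent of the names
$$\big(\zeta(S^jz),\one_B(S^jz)\big)_{j<Q}.$$
For $z$ random in $B'$, the sequence $(\one_B(S^jz))_{j<Q}$ thus has the law of $(\one_D(g^jx'))_{j<Q}$, where $x'$ has law $\mu$. By \eqref{visits}, there is a measure-preserving bijection $b':D'\to B'$ with
$$\frac1Q\sum_{j<Q}\mu_{D'}\big\{x:\one_D(g^jx)\neq\one_B(S^jb'x)\big\}<\delta .$$
Define a measure-preserving injection $\Xi$ on the tower over $D'$ by $\Xi(g^jx)=S^jb'x$. Put
$$D^*=D\cap\Xi^{-1}B\cap\bigcup_{0\leq j\leq Q-q}g^jD' .$$
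Then $\mu(D\setminus D^*)\leq\delta+q/Q+\delta\leq3\delta$. Extend the injection $b^{-1}\Xi:D^*\to D$ to an automorphism $\gamma$ of $D$. For $y\in D^*$ and $0\leq i<q$ we have
\begin{equation}\label{match}
\Xi(g^iy)=S^i\Xi y=S^ib\gamma y=\Psi(g^i\gamma y).
\end{equation}

\emph{Step 3: the conjugacy.} Apply Lemma \ref{tame} with $p=1-\eps$ in the chart $\kappa$ around $D$. We get $h_0\in\Diff(\Int D)$ so close to $\gamma$ that, outside a subset of $D$ of measure $\delta$,
$$\zeta(\Psi g^ih_0y)=\zeta(\Psi g^i\gamma y)\qquad(0\leq i<q).$$
Define $h\in\Diff(\Omega)$ by $h=g^ih_0g^{-i}$ on $g^iD$ for $0\leq i\leq q-2$, and $h=\id$ elsewhere. Put
$$f_{n+1}=hgh^{-1}\in\cF .$$
Since $\supp h\subset K_{n+1}$, the map $h$ is the identity near $D'$, $g^{-1}D'$ and $g^{-2}D'$. So $(D',Q)$ is a $(K_{n+1},\eps_{n+1},\Lambda_{n+1})$-tower for $f_{n+1}$.

We check (I3) at stage $n+1$. By \eqref{match}, the function $\zeta\circ\Xi$ is defined and equal to $\zeta\circ\Psi\circ h$ outside a set of measure at most
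$$1-(q-1)\mu(D)+4q\delta\leq2\eps+\eps/5 .$$
For $x\in D'$ we have $\xi_{n+1}(\Phi_{n+1}f_{n+1}^jx)=\zeta(\Psi hg^jx)$. Hence
$$\frac1Q\sum_{j<Q}\mu_{D'}\big\{x:\xi_{n+1}(\Phi_{n+1}f_{n+1}^jx)\neq\zeta(S^jb'x)\big\}\leq\frac{2\eps+\eps/5}{1-\delta}\leq3\eps .$$
By the independence of $B'$, the sequence $(\zeta(S^jb'x))_{j<Q}$ has the law of $(\zeta(S^jz))_{j<Q}$ for $z$ random in $Z$. This last sequence equals $(\xi_{n+1}(T^j\Theta z))_{j<Q}$ with probability at least $1-\delta$. Gluing the couplings gives (I3), since $3\eps+\delta<8\eps_{n+1}$.

Finally, the definition of $h$ gives $f_{n+1}=g$ outside $E$, which proves (2). On $E$ we have
$$f_{n+1}=h_0g\ \text{ on }g^{-1}D,\qquad f_{n+1}=g^{q-1}h_0^{-1}g^{-(q-2)}\ \text{ on }g^{q-2}D .$$
On each piece, $|df_{n+1}|$ is at most $\Lambda^4$ times the Euclidean value of $|d(\kappa h_0\kappa^{-1})|$ at the corresponding point. By Lemma \ref{tame} and (I1), the integral in (3) is at most $4\Lambda^4\mu(D)\leq4\eps$.
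\end{proof}

\subsection{The diffeomorphism}
Embed $M$ as a closed submanifold of a Euclidean space, in order to measure distances between maps. We iterate Proposition \ref{step}, and call $g_n$ the map $g$ at step $n$. We choose the sets $K$ so that the $K_n$ increase and their interiors cover $M$.

By (1) and (2), the map $F=f_{n+1}$ satisfies
\begin{equation}\label{open}
D_n,\dots,F^{q_n-3}D_n\text{ are disjoint, and }|dF^{q_n-2}|<\Lambda_n\text{ on }D_n .
\end{equation}
There is $\eta_n>0$ such that \eqref{open} holds for every diffeomorphism $F$ within distance $\eta_n$ of $f_{n+1}$ in $C^1(K_{n+1})$. At step $n$ we choose $\cU$ so that
$$\|g_n^{\pm1}-f_n^{\pm1}\|_{C^n(K_n)}<\eps_n\min(1,\eta_1,\dots,\eta_{n-1}),\qquad\int\big||dg_n|-|df_n|\big|\,d\mu<\eps_n .$$
By (2), $f_{n+1}^{\pm1}=g_n^{\pm1}$ near $K_n$. Thus $f_n$ and $f_n^{-1}$ converge in $C^\infty$ on compact sets. The limits are a $\mu$-preserving diffeomorphism $f$ and its inverse. Moreover, $F=f$ satisfies \eqref{open} for every $n$.

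Fix $0<p<1$. The function $t\mapsto t^p$ is $1$-Lipschitz on $[1,\infty)$. So, as soon as $1-\eps_n\geq p$, property (3) gives
$$\int|df_{n+1}|^pd\mu\leq\int|dg_n|^pd\mu+4\eps_n\leq\int|df_n|^pd\mu+5\eps_n .$$
Each $|df_n|$ is bounded, so Fatou's lemma proves (iii). In particular $\log|df|$ is integrable.

\subsection{The isomorphism}
Let $A$ be a union of atoms of $\xi_m$. By (4), the sets $\Phi_n^{-1}A$ converge in the measure algebra to a set $\iota(A)$, and
$$\mu\big(\iota(A)\triangle\Phi_m^{-1}A\big)\leq18\eps_m .$$
Since the $\xi_m$ generate, $\iota$ extends to a measure-preserving embedding of the measure algebra of $X$ into that of $M$. Its range is closed. By (I2), the range comes within $18\eps_m$ of every union of atoms of $\mathcal P_m$. So $\iota$ is onto.

For $n>m$, both $A$ and $T^{-1}A$ are unions of atoms of $\xi_n$. Use (I3) at consecutive times, and discard the top of the tower and its complement. This gives
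$$\mu\big(f_n^{-1}\Phi_n^{-1}A\,\triangle\,\Phi_n^{-1}T^{-1}A\big)\leq16\eps_n+1/q_n+\eps_n .$$
Since $f_n\to f$ weakly, we get $f^{-1}\iota(A)=\iota(T^{-1}A)$. The spaces are standard, so $\iota$ comes from an isomorphism of systems. This proves (i).

\subsection{Vanishing of the Lyapunov exponents}
Fix $n$ and put $\ell=q_n-2$. Define $G_n=\log|df^\ell|$ on $D_n$, $G_n=0$ on $f^jD_n$ for $0<j<\ell$, and $G_n=\log|df|$ elsewhere. An orbit segment of length $N$ splits into complete passages through $D_n,\dots,f^{\ell-1}D_n$, single steps outside these sets, and at most $\ell$ steps at each end. Therefore
$$\int\log|df^N|\,d\mu\leq N\int G_n\,d\mu+2\ell\int\log|df|\,d\mu .$$
By \eqref{open} and (I1), the integral of $G_n$ over $D_n$ is at most $(\log\Lambda_n)/q_n<\eps_n$. The remaining part of $\int G_n\,d\mu$ is the integral of $\log|df|$ over a set of measure at most $3\eps_n$. So $\int G_n\,d\mu\to0$, and hence $\frac1N\int\log|df^N|\,d\mu\to0$. This proves (ii) and completes the proof of Theorem \ref{T1}. \qed

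\section{Proof of Theorem \ref{T2}}

We realize a cutting and stacking description of $T$, in the spirit of \cite{AOW}, by small balls in $M$. Null subsets of $X$ are ignored. Let $\mathcal Q_n$ be increasing finite partitions of $X$ that separate points.

\subsection{The columns}
Let $B_m$ be given by Lemma \ref{rokhlin}(a) with $N=4^m$, so that $\nu(B_m)\leq4^{-m}$. Put $U_0=X$ and
$$U_n=\bigcup_{m\geq n}\ \bigcup_{|j|\leq m-n}T^jB_m\qquad(n\geq1).$$
Then $\nu(U_n)\to0$, and $T^jU_{n+1}\subset U_n$ for $|j|\leq1$. The maximal orbit segments in $X\setminus U_n$ have bounded length. Sort them into finitely many \emph{columns of stage $n$}, according to their length and their itinerary through $\mathcal Q_n$, $U_{n-1}$ and the levels of stage $n-1$. Stage $0$ has no columns.

Call a level of stage $n+1$ \emph{new} if it lies in $U_n$. A column of stage $n+1$ consists of new levels and of complete passages through columns of stage $n$. Its bottom and top levels are new, and every passage is followed by a new level.

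\subsection{The diffeomorphism}
A tubular neighbourhood of a proper ray gives a properly embedded tube $\overline{B}{}^{d-1}\times[0,\infty)$ in $M$. Orient it and put $N(s,t)=B^{d-1}\times(s,t)$. We construct numbers $t_n\to\infty$, radii $r_n\to0$, and diffeomorphisms $f_n$ compactly supported in $N(0,\infty)$. To each level $A$ of stage $n$ we attach an orientation-preserving embedding $\chi_A$ of the closed Euclidean ball of radius $r_n$ into $N(0,\infty)$, with $|d\chi_A|<\sqrt2$. The images $b(A)$ are disjoint, and:
\begin{itemize}
\item $f_n\chi_A=\chi_{TA}$ if $A$ is not a top level;
\item each $b(A)$ lies in $N(t_n,\infty)$ or misses its closure;
\item $N(t_n,\infty)$ contains $b(A)$ for bottom levels $A$, and $f_nb(A)$ for top levels $A$.
\end{itemize}

Start with $f_0=\id$ and $t_0=0$. Given stage $n$, choose $s>t_n$ such that the closure of $N(s,\infty)$ misses $\supp f_n$ and all the balls. Put $t_{n+1}=s+1$, and let $r_{n+1}$ be very small. For each passage through an old column, choose a ball of radius $r_{n+1}$ inside the Euclidean ball of radius $r_n$. Take these balls pairwise disjoint. Along the passage, define the embeddings by restricting the old ones to the chosen ball and recentring. For the new levels use exponential charts. Place the bottom levels in $N(s+1,\infty)$ and the other new levels in $N(s,s+1)$.

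By the disc theorem, there is $g_1$ compactly supported in $N(s,\infty)$ that sends the balls of the top levels into $N(s+1,\infty)$ and the balls of the other new levels into $N(s,s+1)$. Let $C$ be the union of the balls of stage $n$ that do not belong to bottom levels. The set $N(t_n,s+1)\setminus C$ is open and connected.

Consider the levels $A$ of stage $n+1$ that are either new and not at the top, or contained in an old top level. The balls $g_1f_nb(A)$ form a disjoint family in $N(t_n,s+1)\setminus C$, and so do the balls $b(TA)$. The disc theorem gives $g_2$, compactly supported in this set, with $g_2g_1f_n\chi_A=\chi_{TA}$ for all these $A$. Then $f_{n+1}=g_2g_1f_n$ has the required properties.

The maps $f_{n+1}$ and $f_n$ agree outside $f_n^{-1}N(t_n,\infty)$, and their inverses agree outside $N(t_n,\infty)$. Moreover,
$$f_{n+1}^{-1}N(t_{n+1},\infty)\subset N(s,\infty)\subset N(t_n,\infty).$$
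So $f_n$ and $f_n^{-1}$ are eventually constant on each compact set. Their limits are a diffeomorphism $f$ and its inverse.

\subsection{The invariant measure}
For large $n$, a point $x\in X$ lies in a level $A_n(x)$ of stage $n$. The balls $b(A_n(x))$ decrease to a point $e(x)$. The map $e$ is measurable, and it is injective because the $\mathcal Q_n$ separate points. Given $j\in\Z$, the orbit segment from $x$ to $T^jx$ lies in one column for all large $n$. Then $f_n^j\chi_{A_n(x)}=\chi_{A_n(T^jx)}$. Hence $f^je(x)=e(T^jx)$ and $|d_{e(x)}f^j|\leq2$. Thus $e$ is an isomorphism from $(X,\nu,T)$ to $(M,\mu,f)$ with $\mu=e_*\nu$. The bound extends to $\supp\mu$ by continuity. \qed

\section{Proof of Theorem \ref{T3}}

We apply Ruelle's counting argument to a first return map. The use of partitions adapted to return times goes back to Ma\~n\'e \cite{Ma}.

\subsection{The inequality}
We may assume that the set $M_0$ on which \eqref{lip} holds is invariant. By induction, $f^m$ satisfies \eqref{lip} with $G_m=\sum_{i<m}G\circ f^i$ in place of $G$. It therefore suffices to prove
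\begin{equation}\label{one}
h_\mu(f)\leq\int\log J(df)\,d\mu ,
\end{equation}
since we can then apply \eqref{one} to $f^m$, divide by $m$ and use \eqref{kingman}. By the ergodic decomposition of entropy we may assume that $\mu$ is ergodic. We may also assume it nonatomic, as otherwise the entropy is zero.

Take a $2$-bi-Lipschitz chart around a point of $\supp\mu$. In it, take a small half-open cube $K$ with $a=\mu(K)>0$. Let $F=f^\tau$ be the first return map to $K$. Let $\beta$ be the partition of $K$ by the values of $\tau$ and of $j=\lfloor G_\tau\rfloor+1$. By Kac's formula, the $\mu_K$-means of $\tau$ and $j$ are $1/a$ and at most $1+\|G\|_1/a$. A positive integer-valued variable with mean $M_1$ has entropy at most $1+\log M_1$. Hence $aH_{\mu_K}(\beta)\to0$ as $a\to0$.

Let $\mathcal D_n$ be the $n$-th dyadic partition of $K$. Let $N_n(x)$ be the number of its cubes that meet $F\big(M_0\cap\beta(x)\cap\mathcal D_n(x)\big)$. Then
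$$h_{\mu_K}(F,\mathcal D_n)\leq H_{\mu_K}(F^{-1}\mathcal D_n\mid\mathcal D_n)\leq H_{\mu_K}(\beta)+\int\log N_n\,d\mu_K .$$
Below, $C$ depends only on $d$. A cube of side $s\leq1$ can be cut into at most $Ce^{2jd}$ pieces of diameter at most $se^{-2j}$. By \eqref{lip} for $f^\tau$, the part of each piece in $M_0\cap\beta(x)$ has an image of diameter at most $s$. So $\log N_n\leq C+2dj$, which is an integrable bound independent of $n$.

For fixed $x$, the map $F$ equals the $C^1$ map $f^{\tau(x)}$ on $\beta(x)$. Linearizing at $x$ gives $\limsup_nN_n(x)\leq CJ(d_xf^{\tau(x)})$. Abramov's formula and Fatou's lemma now yield
$$h_\mu(f)=a\lim_nh_{\mu_K}(F,\mathcal D_n)\leq aH_{\mu_K}(\beta)+a\log C+\int_K\log J(d_xf^{\tau(x)})\,d\mu .$$
By submultiplicativity and Kac's formula, the last integral is at most $\int_M\log J(df)\,d\mu$. Shrinking $K$ so that $a\to0$ proves \eqref{one}.

\subsection{The two special cases}
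In case (a), take $G(x)=1+\log^+\sup_{B(x,1)}\|df\|$ and integrate along almost minimizing paths.

In case (b), put $R(x)=1/(1+\|x\|)$. Let $\mathcal M(x)$ be the supremum of the Lebesgue averages of $\|df\|$ over the balls $B(x,r)$ with $r\leq2R(x)$. On $B(x,10R(x))$ the Gaussian density varies by a bounded factor. Vitali's covering lemma therefore gives
$$\mu\{\mathcal M>t\}\leq\frac Ct\int\|df\|\,d\mu ,$$
so $\log(1+\mathcal M)$ is integrable. For $\|x-y\|\leq\min(R(x),R(y))$, the pointwise Sobolev inequality (see \cite{Ha}) gives
$$\|f(x)-f(y)\|\leq C\|x-y\|\big(\mathcal M(x)+\mathcal M(y)\big),$$
where we may take $C\geq1$. Thus \eqref{lip} holds with the integrable function $G=\log\big(C(1+\mathcal M)/R\big)$. \qed

\end{document}
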